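\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newenvironment{remark}{\paragraph{Remark.}}{\medskip}

\newcommand{\cp}{\mathcal{P}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}

\title{Minimum degree and connectivity in the semi-random\\ graph process: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In each round of the semi-random graph process, a player is shown a uniformly random vertex of $[n]$ and joins it to a vertex of his choice. Ben-Eliezer, Hefetz, Kronenberg, Parczyk, Shikhelman and Stojakovi\'c proved that minimum degree $k$ takes $(h_k+o(1))n$ rounds under optimal play, and that for $k\geq 3$ so does $k$-connectivity. Gao and Koerts extended the latter result to $k=2$.

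We give a short, self-contained proof of all of these statements. One linear recursion yields both bounds for minimum degree, together with the constant $h_k$. Connectivity follows from a local argument which is the same for every $k\geq 2$.
\end{abstract}

\section{Introduction}

The semi-random graph process was proposed by Michaeli and first analyzed by Ben-Eliezer, Hefetz, Kronenberg, Parczyk, Shikhelman and Stojakovi\'c~\cite{BHKPSS}. It has one player, \emph{Builder}, and takes place on the vertex set $[n]$, which initially spans no edges. In round $t$, a vertex $v_t$ is drawn uniformly at random, independently of the past, and is \emph{offered} to Builder. He answers with a vertex $u_t$ and claims the edge $u_tv_t$; loops and multiple edges are allowed. His aim is to reach a given increasing graph property quickly.

\paragraph*{A formal treatment.}
A \emph{strategy} is a rule, possibly randomized, for choosing $u_t$ from $v_t$ and the history of the earlier rounds. Let $G_t$ be Builder's multigraph after $t$ rounds. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$. Following~\cite{BHKPSS}, for an increasing property $\cp$ we write that w.h.p.\ $\tau(\cp,n)=(c+o(1))n$ if two conditions hold. First, under some strategy, Builder's graph w.h.p.\ satisfies $\cp$ within $(c+o(1))n$ rounds. Second, for every fixed $\varepsilon>0$, the probability that it satisfies $\cp$ within $(c-\varepsilon)n$ rounds tends to $0$, uniformly over all strategies.

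\subsection{Online games}

Several games are studied in~\cite{BHKPSS}. Our subject is the two asymptotically exact results on the online process, Theorems~1.12 and~1.13 of that paper. They concern the property $\cd_k$ of having minimum degree at least $k$ and the property $\cc_k$ of being $k$-vertex-connected.

Define functions on $[0,\infty)$ by setting $f_0\equiv 0$ and, for $j\geq 1$,
\begin{equation}\label{eq:ode}
y_j'=f_{j-1}-y_j-1,\qquad y_j(0)=j,\qquad f_j=\max\{y_j,0\}.
\end{equation}
Let $h_j$ be the unique zero of $y_j$ (see Lemma~\ref{lem:y}).

\begin{theorem}\label{th:mindeg}
For every fixed $k\geq 1$, w.h.p.\ $\tau(\cd_k,n)=(h_k+o(1))n$. This holds whether or not loops and multiple edges count towards degrees.
\end{theorem}

\begin{theorem}\label{th:con}
For every fixed $k\geq 2$, w.h.p.\ $\tau(\cc_k,n)=(h_k+o(1))n$.
\end{theorem}

Theorem~\ref{th:mindeg} and the cases $k\geq 3$ of Theorem~\ref{th:con} are due to~\cite{BHKPSS}. The case $k=2$ was left open there and was settled, by a separate argument, by Gao and Koerts~\cite{GK,Koerts}. Theorem~\ref{th:con} is false for $k=1$, since $h_1=\ln 2<1$.

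\subsection{Connections to earlier work}

The proof in~\cite{BHKPSS} has four parts. An exchange argument shows that it is optimal always to choose a vertex of minimum degree. Couplings relate this strategy to several versions of the min-degree random graph process. Wormald's analysis of that process by the differential equations method~\cite{Wormald,Wormald2} supplies the constant $h_k$. Finally, a union bound over all vertex cuts, which builds on work of Kang, Koh, Ree and \L uczak~\cite{KKRL}, gives $k$-connectivity for $k\geq 3$. For these values of $k$, the paper~\cite{GK} relies on the same proof.

We replace the first three parts by one identity, Lemma~\ref{lem:main}. It describes the total amount by which the degrees fall short of $j$, under an arbitrary strategy. Builder's choices enter through a non-negative term, which is negligible when he plays greedily. We replace the fourth part by letting Builder avoid short cycles, which costs only $o(n)$ rounds. Every vertex then has $k$ long paths leaving it, and $o(n)$ further rounds tie almost all of these paths to $k$ fixed vertices. No external result is used beyond Markov's inequality and the orthogonality of martingale differences.

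Several ingredients are borrowed. The greedy rule and the device of ignoring failed rounds come from~\cite{BHKPSS}, and comparing the process with a differential equation is Wormald's idea. The total shortfall below a single level $k$ serves as a measure of progress in the offline part of~\cite{BHKPSS} and in~\cite{AK}; here we track all levels together. Linial and Simkin~\cite{LS} analyze a greedy process that refuses edges closing short cycles. Raising degrees first and repairing connectivity afterwards is also the plan of~\cite{GK} for $k=2$, and of Lichev~\cite{Lichev} in a different model. Our last step, which attaches each leftover vertex by $k$ edges, is standard and appears in~\cite{Lichev} too. For other uses of a few random edges to increase connectivity, see~\cite{AHK}.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and records the facts we need about~\eqref{eq:ode}. Theorem~\ref{th:mindeg} is proved in Subsection~\ref{sub:mindeg} and Theorem~\ref{th:con} in Subsection~\ref{sub:con}. Section~\ref{sec:concl} lists some by-products of the proof.

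\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $x^+=\max\{x,0\}$ and $x^-=\max\{-x,0\}$. The degree $d_H(v)$ counts edges with multiplicity and counts loops twice; $\delta(H)$ and $\Delta(H)$ are the minimum and maximum degrees. Throughout, $k$ is fixed and $n$ is sufficiently large. Implicit constants may depend on $k$ and on the level $j$, but never on the round or the strategy.

Put $\ell=\lceil\ln\ln n\rceil$. Call a simple graph on $[n]$ \emph{thin} if its maximum degree is at most $\ell$ and it has no cycle of length at most $2\ell+1$. Since $1+\ell+\dots+\ell^{2\ell}\leq\ell^{2\ell+1}\leq\sqrt n$, we have the following.

\begin{observation}\label{obs:ball}
In a thin graph, at most $\sqrt n$ vertices lie within distance $2\ell$ of any given vertex.
\end{observation}

\subsection{Probabilistic tools}

By Markov's inequality, a non-negative random variable with expectation $o(n)$ is w.h.p.\ $o(n)$. We also use two elementary facts.

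\begin{observation}\label{obs:wait}
Suppose that a task requires at most $N$ successful rounds and that, until it is complete, each round is successful with probability at least $1/2$ given the past. Then its expected duration is at most $2N$.
\end{observation}

\begin{observation}\label{obs:orth}
If $M_1,\dots,M_t$ are martingale differences with $|M_s|\leq 1$ and $a_1,\dots,a_t$ are real numbers, then $\E\left|\sum_s a_sM_s\right|\leq\left(\sum_s a_s^2\right)^{1/2}$.
\end{observation}

The first holds because each success takes at most two rounds in expectation. The second follows by computing the second moment, in which all cross terms vanish.

\subsection{The constants $h_k$}

\begin{lemma}\label{lem:y}
For every $j\geq 1$, the function $y_j'$ is Lipschitz on $[0,\infty)$ and satisfies $y_j'(x)\leq-2e^{-x}$. Moreover, $y_j$ has a unique zero $h_j>0$. In particular, $f_j(x)>0$ if and only if $x<h_j$.
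\end{lemma}

\begin{proof}
Assume inductively that $f_{j-1}$ is non-increasing and Lipschitz, and vanishes for large $x$; this is true of $f_0$. Solving~\eqref{eq:ode} gives
\begin{equation}\label{eq:explicit}
y_j(x)+1=(j+1)e^{-x}+\int_0^x e^{s-x}f_{j-1}(s)\,ds .
\end{equation}
The integral is at least $(1-e^{-x})f_{j-1}(x)$, and $f_{j-1}(x)\leq j-1$. Hence
\[
y_j'(x)=f_{j-1}(x)-(y_j(x)+1)\leq e^{-x}\left(f_{j-1}(x)-j-1\right)\leq-2e^{-x}.
\]
By~\eqref{eq:explicit}, $y_j(x)\to-1$ as $x\to\infty$, so $y_j$ has exactly one zero. As $y_j$ and $f_{j-1}$ are bounded, so is $y_j'$. Thus $y_j$ and $f_j$ are Lipschitz, and by~\eqref{eq:ode} so is $y_j'$. This also completes the induction.
\end{proof}

\begin{remark}
By~\eqref{eq:explicit}, $e^{h_k}=k+1+\int_0^{h_k}e^sf_{k-1}(s)\,ds$. With $a=\ln 2$, this gives
\[
e^{h_1}=2,\qquad e^{h_2}=2(1+a),\qquad e^{h_3}=a^2+2(1+a)\left(1+\ln(1+a)\right),
\]
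in agreement with the values in~\cite{BHKPSS,KKRL}.
\end{remark}

\section{Online games}

\subsection{Online minimum degree $k$}\label{sub:mindeg}

We prove the upper bound of Theorem~\ref{th:mindeg} in the following stronger form, which is needed in Subsection~\ref{sub:con}.

\begin{proposition}\label{pro:thin}
For every fixed $k\geq1$, Builder has a strategy under which w.h.p., after $(h_k+o(1))n$ rounds, his graph has a thin spanning subgraph of minimum degree at least $k$.
\end{proposition}

We begin with an identity that is valid for every strategy. Suppose that at the end of each round Builder either \emph{keeps} or \emph{ignores} the edge he has just claimed. Let $H_t$ be the multigraph of the edges kept in the first $t$ rounds. For $j\geq 0$, define the \emph{deficit at level $j$} and its deviation from $nf_j$ by
\[
D_j(t)=\sum_{v\in[n]}\left(j-d_{H_t}(v)\right)^+,\qquad X_j(t)=D_j(t)-nf_j(t/n).
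\]
Then $X_0\equiv0$, and $D_j(t)=0$ if and only if $\delta(H_t)\geq j$. The reason for using deficits is that, for $j\geq1$, exactly $D_j(t)-D_{j-1}(t)$ vertices of $H_t$ have degree less than $j$.

Let $\xi_j(t)$ be the indicator of the event $d_{H_{t-1}}(v_t)<j$. In round $t$ the deficit $D_j$ drops by at most $\xi_j(t)$ on account of $v_t$, and by at most $1$ on account of $u_t$. So the \emph{waste}
\[
w_j(t)=1+\xi_j(t)-\left(D_j(t-1)-D_j(t)\right)
\]
lies in $[0,2]$. Put $q=1-1/n$, and note that $\sum_{i\geq0}q^i=n$.

\begin{lemma}\label{lem:main}
For every fixed $j\geq 1$, every strategy and every $t\geq0$,
\begin{equation}\label{eq:main}
D_j(t)-ny_j(t/n)=\sum_{s=1}^tq^{t-s}\left(w_j(s)+\frac{X_{j-1}(s-1)}{n}\right)+N_j(t),
\end{equation}
where $N_j(t)$ is a random variable with $\E|N_j(t)|=O(\sqrt n)$.
\end{lemma}

\begin{proof}
Given the first $s-1$ rounds, $\xi_j(s)$ has mean $p_s=(D_j(s-1)-D_{j-1}(s-1))/n$. Hence the variables $M_s=p_s-\xi_j(s)$ are martingale differences with $|M_s|\leq1$. By the definition of the waste,
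\[
D_j(s)=qD_j(s-1)+\frac{D_{j-1}(s-1)}{n}-1+w_j(s)+M_s .
\]
Since $y_j'$ is Lipschitz, \eqref{eq:ode} gives
\[
ny_j\left(\frac sn\right)=qny_j\left(\frac{s-1}n\right)+f_{j-1}\left(\frac{s-1}n\right)-1+O(1/n).
\]
Subtract the second equation from the first, multiply by $q^{t-s}$, and sum over $1\leq s\leq t$. As $D_j(0)=jn=ny_j(0)$, we obtain~\eqref{eq:main} with $N_j(t)=\sum_{s=1}^tq^{t-s}M_s+O(1)$. Observation~\ref{obs:orth} now gives $\E|N_j(t)|\leq\sqrt n+O(1)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{th:mindeg}]
Fix any strategy and keep every edge, so that $H_t=G_t$. We have $X_j(t)^-\leq(D_j(t)-ny_j(t/n))^-$: the two sides agree if $y_j(t/n)\geq 0$, and otherwise the left side is $0$. Since the waste is non-negative, \eqref{eq:main} yields
\[
X_j(t)^-\leq\frac1n\sum_{s=1}^tq^{t-s}X_{j-1}(s-1)^-+|N_j(t)|.
\]
Therefore $\sup_t\E[X_j(t)^-]\leq\sup_t\E[X_{j-1}(t)^-]+O(\sqrt n)$, and by induction $\E[X_k(t)^-]=O(\sqrt n)$. If $\delta(G_t)\geq k$, then $X_k(t)^-=nf_k(t/n)$. So, for $t<h_kn$, Markov's inequality gives
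\begin{equation}\label{eq:lower}
\Pr\left(\delta(G_t)\geq k\right)=O\left(\frac{1}{\sqrt n\,f_k(t/n)}\right).
\end{equation}
For $t\leq(h_k-\varepsilon)n$ we have $f_k(t/n)\geq f_k(h_k-\varepsilon)>0$, so this probability tends to $0$. Discounting loops or multiple edges can only lower degrees, so the bound holds under every convention.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:thin}]
Builder plays as follows.

\medskip
\noindent\textbf{Strategy $\mathcal S_{\rm thin}$:} As long as $\delta(H_{t-1})<k$, he chooses a vertex $u_t$ of minimum degree in $H_{t-1}$, without looking at $v_t$. He keeps the edge $u_tv_t$ if, in $H_{t-1}$, the vertex $v_t$ has degree less than $\ell$ and is at distance more than $2\ell$ from $u_t$. Otherwise he ignores the edge, and the round is a \emph{failure}. Once the minimum degree reaches $k$, he keeps no more edges and no round counts as a failure.
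\medskip

Since $k\leq\ell$, every $H_t$ is thin. Each kept edge decreases $D_k$, so $H_t$ has at most $kn$ edges and hence at most $2kn/\ell$ vertices of degree $\ell$. By Observation~\ref{obs:ball}, the probability that a round is a failure, given the past, is at most
\[
\beta:=2k/\ell+n^{-1/2}=o(1).
\]
Let $F_s$ be the indicator of a failure in round $s$. We claim that, for $1\leq j\leq k$ and $t\geq 0$,
\begin{equation}\label{eq:upper}
X_j(t)^+\leq\sum_{s=1}^tq^{t-s}\left(2F_s+\frac{X_{j-1}(s-1)^+}{n}\right)+|N_j(t)|.
\end{equation}
If $D_j(t)=0$, then the left side is $0$. Otherwise, in every round $s\leq t$ the vertex $u_s$ has degree less than $j$ in $H_{s-1}$. Unless that round is a failure, the edge is kept and $u_s\neq v_s$, so $D_j$ drops by exactly $1+\xi_j(s)$. Thus $w_j(s)\leq2F_s$. Since $X_j(t)\leq D_j(t)-ny_j(t/n)$, the claim follows from~\eqref{eq:main}.

Taking expectations in~\eqref{eq:upper} gives
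\[
\sup_t\E[X_j(t)^+]\leq\sup_t\E[X_{j-1}(t)^+]+2\beta n+O(\sqrt n),
\]
and so $\E[X_k(t)^+]=O(\beta n+\sqrt n)$ by induction. At time $t_0=\lceil h_kn\rceil$ we have $f_k(t_0/n)=0$, whence
\begin{equation}\label{eq:end}
\E[D_k(t_0)]=O(\beta n+\sqrt n)=o(n).
\end{equation}
Until $D_k$ vanishes, each further round decreases it with probability at least $1-\beta\geq1/2$. By Observation~\ref{obs:wait}, the expected number of rounds needed after $t_0$ is at most $2\E[D_k(t_0)]=o(n)$, and Markov's inequality completes the proof.
\end{proof}

Thin graphs are simple, so this finishes the proof of Theorem~\ref{th:mindeg} under every convention for degrees.

\subsection{Online $k$-connectivity}\label{sub:con}

A $k$-connected graph has minimum degree at least $k$, so the lower bound in Theorem~\ref{th:con} follows from Theorem~\ref{th:mindeg}. The upper bound follows by combining Proposition~\ref{pro:thin} with the next statement, whose estimates are uniform in $H$.

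\begin{proposition}\label{pro:boost}
Fix $k\geq2$, and suppose that Builder's graph has a thin spanning subgraph $H$ with $\delta(H)\geq k$. Then w.h.p.\ he can make his graph $k$-connected in $o(n)$ further rounds.
\end{proposition}

\begin{proof}
All distances in this proof are measured in $H$. For every vertex $v$, the ball of radius $\ell$ around $v$ induces a tree in $H$, because $H$ has no cycle of length at most $2\ell+1$. In this tree the root $v$ has at least $k$ children, and every other vertex of depth less than $\ell$ has at least $k-1\geq1$ children. We can therefore fix $k$ paths of length $\ell$ which start at $v$ and are otherwise disjoint. Removing $v$ from them leaves disjoint sets $L_1(v),\dots,L_k(v)$ of $\ell$ vertices each, the \emph{legs} of $v$. Call the vertices $1,\dots,k$ \emph{hubs}.

\medskip
\noindent\textbf{Phase I:} Builder plays $k$ blocks of $m=\lceil n/\sqrt\ell\,\rceil$ rounds each. In the $i$th block he joins every offered vertex to the hub $i$.
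\medskip

This takes $o(n)$ rounds. Call a vertex $v$ \emph{good} if it is at distance more than $\ell$ from every hub and, for each $i\in[k]$, some vertex of $L_i(v)$ was offered in the $i$th block. Let $B$ be the set of the remaining vertices, which we call \emph{bad}. By Observation~\ref{obs:ball},
\[
\E|B|\leq k\sqrt n+kn(1-\ell/n)^m\leq k\sqrt n+kne^{-\sqrt\ell}=o(n).
\]
Hence w.h.p.\ $|B|=o(n)$, and we condition on an outcome of Phase I for which this holds.

\medskip
\noindent\textbf{Phase II:} As long as some bad vertex has fewer than $k$ distinct good neighbors, Builder picks such a vertex and joins the next offered vertex to it.
\medskip

Each round gives the chosen vertex a new good neighbor with probability at least $(n-|B|-k)/n\geq1/2$. By Observation~\ref{obs:wait}, the expected length of Phase II is at most $2k|B|=o(n)$, so w.h.p.\ its length is $o(n)$.

Let $G$ be the final graph and let $R$ be any set of at most $k-1$ vertices. By Observation~\ref{obs:ball}, at most $k\sqrt n$ vertices are within distance $\ell$ of $R$. So some good vertex $z$ is at distance more than $\ell$ from $R$. Let $C$ be the component of $z$ in $G-R$. We show that $C$ contains every vertex outside $R$.
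\begin{enumerate}
\item[(1)] \emph{Hubs.} The legs of $z$ avoid $R$ and thus lie in $C$. The hub $i$ has a neighbor in $L_i(z)$, so $i\in C$ whenever $i\notin R$.
\item[(2)] \emph{Good vertices.} Let $v\notin R$ be good. Its legs contain no hub, so the $k$ sets $L_i(v)\cup\{i\}$ are pairwise disjoint, and one of them avoids $R$. That set contains a path from a neighbor of $v$ to the hub $i$. Hence $v\in C$ by~(1).
\item[(3)] \emph{Bad vertices.} Let $v\notin R$ be bad. One of its $k$ good neighbors lies outside $R$, so $v\in C$ by~(2).
\end{enumerate}
Thus $G-R$ is connected for every such $R$, that is, $G$ is $k$-connected.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:concl}

\noindent\textbf{Choosing first.} In the strategies above, Builder never looks at $v_t$ before choosing $u_t$. So Theorems~\ref{th:mindeg} and~\ref{th:con} also hold in the \emph{pre-positional} process, in which he must name $u_t$ first. This recovers the connectivity theorem of~\cite{GK} for that process, for all $k\geq2$.

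\medskip
\noindent\textbf{Particular strategies.} The longer route of~\cite{BHKPSS} gives additional information along the way: a certain greedy strategy is exactly optimal for minimum degree when all edges are counted, and for $k\geq3$ a min-degree process becomes $k$-connected with no repair. Theorems~\ref{th:mindeg} and~\ref{th:con} do not require these facts, and we have not reproved them.

\medskip
\noindent\textbf{The error term.} For minimum degree alone, Builder need only ignore loops and repeated edges. The proof of Proposition~\ref{pro:thin} then runs with $\beta=k/n$, and the bound in~\eqref{eq:end} becomes $O(\sqrt n)$. In the other direction, Lemma~\ref{lem:y} gives $f_k(x)\geq2e^{-h_k}(h_k-x)$ for $0\leq x\leq h_k$, which can be substituted into~\eqref{eq:lower}. Consequently, for every $g(n)\to\infty$, Builder can w.h.p.\ reach minimum degree $k$ in $h_kn+g(n)\sqrt n$ rounds, while every strategy w.h.p.\ needs more than $h_kn-g(n)\sqrt n$ rounds. Our error term for connectivity is much larger, and we made no attempt to optimize it. The case $k=2$ seems the most interesting one.

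\begin{question}
Can Builder w.h.p.\ build a $2$-connected graph in $h_2n+g(n)\sqrt n$ rounds, for every function $g(n)\to\infty$?
\end{question}

\end{document}
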